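\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dH}{d_{\rm Hell}}

\title{Well-Posed Inference of White Noise Forcing in the\\
Navier-Stokes Equation From a Single Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoang, Law and Stuart showed that the solution of the 2D Navier-Stokes
equation depends continuously on its initial condition and on the path
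driving a white-in-time forcing. They deduced that the Bayesian problem
of recovering these from noisy velocity data is well-posed. We give a
short, self-contained proof of these results under the same hypotheses.
The equation is written as $F(u)=h$, where $F$ is a quadratic map on a
space-time $L^4$ space and $h$ is linear in the unknowns. One energy
estimate for $F$ yields the a priori bound, uniqueness, Lipschitz
dependence and, through the inverse function theorem, existence. The
posterior is locally Lipschitz in the data, in the Hellinger metric,
because the square root of a Gaussian density is Lipschitz. No existence
theory for the nonlinear equation, no approximation scheme and no moment
bound is used.
\end{abstract}

\section{Introduction}\label{sec:I}

The Bayesian solution of an inverse problem is a probability measure on
the unknown. When the unknown is a function, one must check that this
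measure exists and is stable under perturbation of the data
\cite{CDRS,Stuart}. For the 2D Navier-Stokes equation with forcing which
is white in time, the setting of weak constraint variational data
assimilation, this was done by Hoang, Law and Stuart \cite{HLS}. They
proved that the velocity is a continuous function of the initial
condition and the driving path, that the posterior has the expected
density with respect to the prior, and that it is Lipschitz in the data,
with a constant depending on the size of the data.

The aim of this paper is a simpler proof of these results, which appear
below as Theorems \ref{t:forward}, \ref{t:post} and \ref{t:joint}. The
argument of \cite{HLS} imports existence, uniqueness and an a priori bound
from Flandoli \cite{Flandoli}, and then proves a further estimate for the
difference of two solutions. It also identifies the pathwise solution
with the stochastic one, in order to use the moment bounds of Mattingly
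\cite{Mattingly}. Here all of this is replaced by one inequality. We write
the equation as $F(u)=h$, with $F(0)=0$, and show that
\begin{equation}\label{eq:idea}
\|u-u'\|\le\Lambda\bigl(\|u'\|+\|F(u)-F(u')\|\bigr)\,\|F(u)-F(u')\|
\end{equation}
for an increasing function $\Lambda$. Two features matter: $u$ and $u'$
are arbitrary elements of a Banach space, and $\|u\|$ does not appear in
the constant. Setting $u'=0$ gives the a priori bound, and then $F$ is
injective, with closed range and a locally Lipschitz inverse. Letting $u$
tend to $u'$ bounds the derivative of $F$ from below, which makes the
range open. So $F$ is a bijection, and the forward problem is solved on
the whole time interval at once.

The ingredients have a long history. Subtraction of the linear part goes
back to \cite{BT,Flandoli}, and the energy computation is a form of the
uniqueness argument of Lions and Prodi \cite{LP}. The use of space-time
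$L^4$ for rough forcing is found in Da Prato and Zabczyk
\cite[Chapter 15]{DPZ2} and in Flandoli and Luongo \cite[Chapter 1]{FL};
see also \cite{ABL}. These are the closest treatments of the forward
problem. They construct a local solution and continue it by means of a
separate a priori estimate. Proving surjectivity by showing that the
range is open and closed is a classical method of global inversion. For
the view of a parabolic equation as a diffeomorphism of function spaces
see Kuksin \cite{Kuksin}, and for the open-and-closed approach to the
Navier-Stokes equation in smooth classes see Shlapunov and Tarkhanov
\cite{ST1,ST2}. What we contribute is the reduction of every step, for
rough forcing, to \eqref{eq:idea}.

On the Bayesian side, measurable forward maps are treated in \cite{HSS}.
Latz \cite{Latz} obtains continuity in the data without moment
assumptions, and Sprungk \cite{Sprungk} obtains Lipschitz bounds in terms
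of the $L^2$ distance between log-likelihoods. Our argument is a
compressed version of the one in \cite[Chapter 1]{SST}, which works with
the square root of the likelihood. Constants involving only one of the
two normalizing factors appear, for perturbations of the prior, in
\cite{WG}.

Section \ref{sec:F} solves the forward problem. Section \ref{sec:B}
treats inference of the forcing, and section \ref{sec:C} adds the initial
condition to the unknowns.

\section{Forward Problem}\label{sec:F}

Subsection \ref{ssec:over} states the equation, and subsection
\ref{ssec:spaces} collects the spaces and the standard facts that we use.
Subsection \ref{ssec:sol} brings the equation to the form $F(u)=h$, and
subsection \ref{ssec:cont} inverts $F$. Throughout, $c$ denotes a constant
which depends only on $D,\nu,T,\epsilon$ and may change from line to line.

\subsection{Overview}\label{ssec:over}

Fix $\nu,T>0$ and a smooth bounded domain $D\subset\IR^2$. Let $\IH$ and
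$\IH^1$ be the closures, in $L^2(D)^2$ and $H^1(D)^2$, of the smooth,
compactly supported, divergence-free vector fields. Let $A$ be the Stokes
operator on $\IH$ with Dirichlet boundary conditions. It has eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$ and an orthonormal basis of
eigenvectors $e_k$. After elimination of the pressure, the Navier-Stokes
equation with forcing $dW/dt$ reads
\begin{equation}\label{eq:NS}
du+\nu Au\,dt+B(u,u)\,dt=dW,\qquad u(0)=u_0\in\IH,
\end{equation}
where the convection term is defined by
\[
\langle B(u,v),\phi\rangle=-\int_D v\cdot(u\cdot\nabla)\phi\,dx,
\qquad \phi\in\IH^1 .
\]
In this section $W$ is a fixed continuous path.

\subsection{Function Spaces}\label{ssec:spaces}

Let $\IH^s$ be the space with norm
$\|v\|_{\IH^s}^2=\sum_k\lambda_k^s\langle v,e_k\rangle^2$, so that
$\|v\|_{\IH^1}=\|\nabla v\|_{L^2}$ and $\IH^{-1}$ is the dual of $\IH^1$.
Let $\IL$ be $\IH\cap L^4(D)^2$ with the $L^4$ norm. Given $\epsilon>0$,
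define the Banach spaces
\begin{align*}
\IX&=\{W\in C([0,T];\IH^{1/2+\epsilon}):W(0)=0\},
& \cH&=\IH\times\IX,\\
\IE&=C([0,T];\IH)\cap L^2(0,T;\IH^1),
& \IS&=L^4(0,T;\IL).
\end{align*}

The Sobolev embedding $\IH^{1/2}\subset H^{1/2}(D)^2\subset L^4(D)^2$ and
the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:Lad}
\|v\|_{L^4}^2\le c\|v\|_{\IH^{1/2}}^2\le c\|v\|_{\IH}\|v\|_{\IH^1},
\qquad\text{and hence}\qquad \|v\|_{\IS}\le c\|v\|_{\IE}.
\end{equation}
For $u,v\in\IL$ and $y\in\IH^1$ we have
\begin{equation}\label{eq:B}
\|B(u,v)\|_{\IH^{-1}}\le\|u\|_{L^4}\|v\|_{L^4},\qquad
\langle B(u,y),y\rangle=0.
\end{equation}
The first relation is H\"older's inequality. The second holds for smooth
compactly supported $y$ because $u$ is orthogonal to $\nabla|y|^2$, and
then for all $y\in\IH^1$ by density.

Apart from Gronwall's inequality and the inverse function theorem, we use
two textbook results, both linear.

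\medskip\noindent
\emph{The Stokes problem} \cite[Chapter III, Theorem 1.1 and Lemma 1.2]{Temam}.
For $y_0\in\IH$ and $f\in L^2(0,T;\IH^{-1})$, the problem
$dy/dt+\nu Ay=f$, $y(0)=y_0$, has a unique solution $y\in\IE$. The function
$\|y\|_{\IH}^2$ is absolutely continuous, and
\begin{equation}\label{eq:Stokes}
\frac12\frac{d}{dt}\|y\|_{\IH}^2+\nu\|y\|_{\IH^1}^2=\langle f,y\rangle,
\qquad
\|y\|_{\IE}\le c\bigl(\|y_0\|_{\IH}+\|f\|_{L^2(0,T;\IH^{-1})}\bigr).
\end{equation}

\noindent
\emph{The method of continuity} \cite[Theorem 5.2]{GT}. Let $L$ be a
bounded linear operator on a Banach space. If there is $C$ such that
$\|w\|\le C\|(1-\theta)w+\theta Lw\|$ for all $w$ and all
$\theta\in[0,1]$, then $L$ is invertible.

\subsection{Solution Concept}\label{ssec:sol}

Given $(u_0,W)\in\cH$, a \emph{weak solution} of \eqref{eq:NS} is a
function $u\in C([0,T];\IH)\cap\IS$ such that, for all $\phi\in\IH^2$ and
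$t\in[0,T]$,
\begin{equation}\label{eq:weak}
\langle u(t),\phi\rangle+\nu\int_0^t\langle u,A\phi\rangle\,ds
+\int_0^t\langle B(u,u),\phi\rangle\,ds=\langle u_0+W(t),\phi\rangle .
\end{equation}
Extend $W$ by zero to negative times, and set
\[
z(t)=W(t)-\int_0^T\nu Ae^{-\nu sA}W(t-s)\,ds,\qquad
h(t)=e^{-\nu tA}u_0+z(t).
\]
For $u,v\in\IS$, let $M(u,v)$ be the solution of the Stokes problem with
$y_0=0$ and $f=B(u,v)$. By \eqref{eq:B} and \eqref{eq:Stokes}, $M$ is a
bounded bilinear map from $\IS\times\IS$ to $\IE$, and $\IE\subset\IS$ by
\eqref{eq:Lad}. We may therefore define
\[
N(u)=M(u,u),\qquad F:\IS\to\IS,\quad F(u)=u+N(u).
\]

\begin{lemma}\label{l:linear}
The linear map $W\mapsto z$ is bounded from $\IX$ to
$C([0,T];\IH^{1/2})$, and $(u_0,W)\mapsto h$ is bounded from $\cH$ to
$C([0,T];\IH)\cap\IS$. An element $u\in\IS$ is a weak solution of
\eqref{eq:NS} if and only if $F(u)=h$.
\end{lemma}

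\begin{proof}
We may assume $\epsilon\le1$, since decreasing $\epsilon$ weakens the norm
of $\IX$. Then
\[
\|Ae^{-\nu sA}\|_{\IH^{1/2+\epsilon}\to\IH^{1/2}}
=\sup_k\lambda_k^{1-\epsilon/2}e^{-\nu s\lambda_k}\le c\,s^{\epsilon/2-1},
\]
which is integrable on $(0,T)$. This bounds $z$, and its continuity in
time follows by dominated convergence. The bound on $h$ follows from
\eqref{eq:Lad} and \eqref{eq:Stokes}.

The function $q(t)=\int_0^te^{-\nu\lambda_k(t-s)}\langle W(s),e_k\rangle ds$
satisfies $dq/dt=\langle W,e_k\rangle-\nu\lambda_kq=\langle z,e_k\rangle$.
Hence $h$ satisfies \eqref{eq:weak} with the $B$ term deleted, first for
$\phi=e_k$ and then for all $\phi\in\IH^2$ by density. By the definition
of $N$, it follows that \eqref{eq:weak} is equivalent to
\[
\langle r(t),\phi\rangle+\nu\int_0^t\langle r,A\phi\rangle\,ds=0,
\qquad\text{where } r=F(u)-h.
\]
Taking $\phi=e_k$ shows that this holds only for $r=0$. Finally, if $r=0$
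then $u=h-N(u)$ lies in $C([0,T];\IH)$.
\end{proof}

\begin{remark}
In \cite{HLS}, solutions of \eqref{eq:weak} are sought in
$C([0,T];\IH)\cap L^2(0,T;\IH^{1/2})$, subject to $u-z\in L^2(0,T;\IH^1)$.
These are exactly our weak solutions. Indeed, such a function lies in
$z+\IE\subset\IS$. Conversely, a weak solution has
$u-z=e^{-\nu tA}u_0-N(u)\in\IE$, and so $u\in L^2(0,T;\IH^{1/2})$.
\end{remark}

\subsection{Continuity of the Forward Map}\label{ssec:cont}

The following lemma is the only nonlinear estimate in the paper.

\begin{lemma}\label{l:key}
There is a continuous increasing function $\Lambda$ such that, for all
$u,u'\in\IS$ and with $d=F(u)-F(u')$,
\begin{equation}\label{eq:key}
\|u-u'\|_{\IS}+\|N(u)-N(u')\|_{\IE}
\le\Lambda\bigl(\|u'\|_{\IS}+\|d\|_{\IS}\bigr)\,\|d\|_{\IS}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=N(u')-N(u)$ and $g=u'+d$, so that $u=g+y$. Then $y$ solves the
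Stokes problem with $y_0=0$ and
\[
-f=B(u,u)-B(u',u')=B(u,y)+B(y,g)+B(d,g)+B(u',d).
\]
The first term on the right is the only one in which $u$ appears, and by
\eqref{eq:B} it vanishes when paired with $y$. Let
$a(t)=\|u'(t)\|_{L^4}+\|d(t)\|_{L^4}$, which bounds the $L^4$ norms of
both $g(t)$ and $u'(t)$. By \eqref{eq:Stokes} and \eqref{eq:B}, followed by
\eqref{eq:Lad} and Young's inequality,
\begin{align*}
\frac12\frac{d}{dt}\|y\|_{\IH}^2+\nu\|y\|_{\IH^1}^2
&\le a\bigl(\|y\|_{L^4}+2\|d\|_{L^4}\bigr)\|y\|_{\IH^1}\\
&\le\frac\nu2\|y\|_{\IH^1}^2+c\,a^4\|y\|_{\IH}^2+c\,a^2\|d\|_{L^4}^2 .
\end{align*}
Since $\|a\|_{L^4(0,T)}\le m:=\|u'\|_{\IS}+\|d\|_{\IS}$, the Gronwall and
Cauchy-Schwarz inequalities give
\[
\|y\|_{\IE}^2\le c\exp(cm^4)\,m^2\|d\|_{\IS}^2.
\]
As $u-u'=d+y$, we obtain \eqref{eq:key} with $\Lambda(m)=1+cm\exp(cm^4)$.
\end{proof}

\begin{proposition}\label{p:inv}
The map $F:\IS\to\IS$ is a bijection. The maps $F^{-1}:\IS\to\IS$ and
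$N\circ F^{-1}:\IS\to\IE$ are Lipschitz on bounded sets.
\end{proposition}

\begin{proof}
Taking $u'=0$ in \eqref{eq:key} shows that $\|F(u)\|_{\IS}\le R$ implies
$\|u\|_{\IS}\le R\Lambda(R)$. Consequently, whenever $F(u)$ and $F(u')$
have norm at most $R$, \eqref{eq:key} holds with the constant
$\Lambda(R\Lambda(R)+2R)$. This gives injectivity and the Lipschitz bounds
on the range of $F$. It also shows that $u_n$ is Cauchy whenever $F(u_n)$
is, so the range is closed.

The map $F$ is continuously differentiable, with
$DF(u)w=w+M(u,w)+M(w,u)$. Let $\theta\in[0,1]$. Apply \eqref{eq:key} to the
pair $(\theta u+sw,\theta u)$, divide by $s$ and let $s\downarrow0$. This
gives
\[
\|w\|_{\IS}\le\Lambda(\|u\|_{\IS})\,\|DF(\theta u)w\|_{\IS}
=\Lambda(\|u\|_{\IS})\,\|(1-\theta)w+\theta DF(u)w\|_{\IS}.
\]
By the method of continuity, $DF(u)$ is invertible for every $u$. By the
inverse function theorem, the range of $F$ is open. Being nonempty, open
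and closed, the range is all of $\IS$.
\end{proof}

\begin{theorem}\label{t:forward}
For every $(u_0,W)\in\cH$, equation \eqref{eq:NS} has a unique weak
solution $u(\cdot\,;u_0,W)$. The solution map from $\cH$ to $C([0,T];\IH)$
is Lipschitz on bounded sets. In particular, $u(t;\cdot,\cdot):\cH\to\IH$
is continuous for each $t\in[0,T]$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:linear} and Proposition \ref{p:inv}, the unique weak
solution is $u=F^{-1}(h)=h-N\circ F^{-1}(h)$. The same two results show
that both terms on the right, as maps from $\cH$ to $C([0,T];\IH)$, are
Lipschitz on bounded sets.
\end{proof}

\section{Bayesian Inverse Problems With Model Error}\label{sec:B}

We now fix $u_0$ and regard $W$ as unknown. Subsections \ref{ssec:like} and
\ref{ssec:prior} specify the data and the prior, as in \cite{HLS}.
Subsection \ref{ssec:post} identifies the posterior and proves its
stability.

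\subsection{Likelihood}\label{ssec:like}

Let $t_1,\dots,t_J\in(0,T)$ and let $\ell:\IH\to\IR^K$ be bounded and
linear. The data are
\[
\delta=\cG(W)+\vartheta\in\IR^{JK},\qquad
\cG(W)=\bigl(\ell(u(t_j;u_0,W))\bigr)_{j=1}^J,
\]
where $\vartheta\sim N(0,\Sigma)$ is independent of the unknown and
$\Sigma$ is positive definite. By Theorem \ref{t:forward}, $\cG$ is
continuous on $\IX$. Up to an additive constant, the negative
log-likelihood is
\[
\Phi(W;\delta)=\tfrac12\bigl|\Sigma^{-1/2}(\delta-\cG(W))\bigr|^2 .
\]

\subsection{Prior}\label{ssec:prior}

Let $\omega_k$ be independent standard Brownian motions, and let
$W=\sum_k\sigma_k\omega_ke_k$.

\begin{assumption}\label{a:noise}
For some $\epsilon>0$, we have $\sum_k\sigma_k^2\lambda_k^{1/2+\epsilon}<\infty$.
\end{assumption}

Under this assumption $W$ is a Wiener process in $\IH^{1/2+\epsilon}$ with
trace class covariance, and so has continuous paths in that space
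\cite[Section 4.1]{DPZ1}. The prior $\rho$ is its law, a Borel probability
measure on $\IX$. We need nothing else about $\rho$.

\subsection{Posterior}\label{ssec:post}

For probability measures with densities $p,p'$ with respect to $\rho$, the
Hellinger distance is $\dH=2^{-1/2}\|\sqrt p-\sqrt{p'}\|_{L^2(\rho)}$.

\begin{theorem}\label{t:post}
Let Assumption \ref{a:noise} hold. The conditional law $\rho^\delta$ of $W$
given $\delta$ is absolutely continuous with respect to $\rho$, and
\begin{equation}\label{eq:RN}
\frac{d\rho^\delta}{d\rho}=\frac{e^{-\Phi(W;\delta)}}{Z(\delta)},\qquad
Z(\delta)=\int_{\IX}e^{-\Phi(W;\delta)}\,\rho(dW).
\end{equation}
The function $Z$ is positive and continuous, and for all
$\delta,\delta'\in\IR^{JK}$,
\begin{equation}\label{eq:Hell}
\dH(\rho^\delta,\rho^{\delta'})\le
\frac{|\Sigma^{-1/2}(\delta-\delta')|}{\sqrt{2Z(\delta)}} .
\end{equation}
In particular, for each $r>0$ there is $C(r)$ such that
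$\dH(\rho^\delta,\rho^{\delta'})\le C(r)|\delta-\delta'|$ for all
$|\delta|\le r$ and all $\delta'$.
\end{theorem}

\begin{proof}
The function $e^{-\Phi}$ is jointly continuous with values in $(0,1]$. Thus
$Z$ is positive, and it is continuous by dominated convergence. Define
$\rho^\delta$ by \eqref{eq:RN}. With $\kappa=\det(2\pi\Sigma)^{-1/2}$, the
joint law of $(W,\delta)$ is
\[
\kappa\,e^{-\Phi(W;\delta)}\,\rho(dW)\,d\delta
=\rho^\delta(dW)\;\kappa Z(\delta)\,d\delta ,
\]
which says that $\rho^\delta$ is the conditional law.

Let $\psi=e^{-\Phi(\cdot;\delta)/2}$ and $\psi'=e^{-\Phi(\cdot;\delta')/2}$,
and let $\|\cdot\|$ be the norm of $L^2(\rho)$, so that
$\|\psi\|^2=Z(\delta)$. The gradient of $x\mapsto e^{-|x|^2/4}$ has length
at most $\frac12$. Therefore
$|\psi-\psi'|\le\frac12|\Sigma^{-1/2}(\delta-\delta')|$ at every $W$,
whatever the size of $\cG(W)$. By the triangle inequality,
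\[
\sqrt2\,\dH(\rho^\delta,\rho^{\delta'})
=\left\|\frac{\psi}{\|\psi\|}-\frac{\psi'}{\|\psi'\|}\right\|
\le\frac{\|\psi-\psi'\|+\bigl|\|\psi'\|-\|\psi\|\bigr|}{\|\psi\|}
\le\frac{|\Sigma^{-1/2}(\delta-\delta')|}{\sqrt{Z(\delta)}} .
\]
The last assertion follows since $Z$ has a positive minimum on
$\{|\delta|\le r\}$.
\end{proof}

\begin{remark}
The statements in \cite{HLS} do not display the dependence of the
Lipschitz constant on the data. It is present in the proofs there, where
the constant absorbs $|\delta|+|\delta'|$ and negative powers of
$Z(\delta)$ and $Z(\delta')$, as it does in \cite[Theorem 4.2]{Stuart}.
Theorem \ref{t:post} thus contains the estimate established in \cite{HLS},
and frees the constant from $\delta'$.

We make no claim that one constant serves for all data, and this would not
follow from continuity and moment bounds for $\cG$. For example, take
$\xi\sim N(0,1)$, $\cG(\xi)=(|\xi|,\xi)$ and $\Sigma=I$. The posterior
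density for data $(s,\eta)$ is proportional to
$\exp(-\frac32\xi^2+s|\xi|+\eta\xi)$. It gives $\{\xi>0\}$ mass $\frac12$
when $\eta=0$, and mass tending to $1$ when $\eta=s^{-1/2}$ and
$s\to\infty$. The posterior is therefore not uniformly continuous in the
data.
\end{remark}

\section{Inferring the Initial Condition}\label{sec:C}

Finally, let $u_0$ be unknown as well. Let $\varrho$ be a Gaussian measure
on $\IH$, or indeed any Borel probability measure, and take the prior
$\mu=\varrho\otimes\rho$ on $\cH$. Define $\cG(u_0,W)$ and
$\Phi(u_0,W;\delta)$ by the formulae of subsection \ref{ssec:like}.

\begin{theorem}\label{t:joint}
Let Assumption \ref{a:noise} hold. The conditional law $\mu^\delta$ of
$(u_0,W)$ given $\delta$ satisfies
$d\mu^\delta/d\mu=e^{-\Phi(u_0,W;\delta)}/Z(\delta)$, where now
$Z(\delta)=\int_{\cH}e^{-\Phi}\,d\mu$. The bound \eqref{eq:Hell} holds for
$\dH(\mu^\delta,\mu^{\delta'})$. In particular, for each $r>0$ there is
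$C(r)$ such that $\dH(\mu^\delta,\mu^{\delta'})\le C(r)|\delta-\delta'|$
for all $|\delta|\le r$ and all $\delta'$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{t:post} used only that the prior is a Borel
probability measure and that $\cG$ is continuous. By Theorem
\ref{t:forward}, $\cG$ is continuous on $\cH$, so that proof applies with
$(\cH,\mu)$ in place of $(\IX,\rho)$.
\end{proof}

\end{document}
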